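\documentclass[11pt]{amsart}
\usepackage[marginratio=1:1,height=600pt,width=404pt,tmargin=110pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Null}{null}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
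\numberwithin{equation}{section}

\title[The Allen-Cahn equation and broken symmetry]{Solutions of the Allen-Cahn equation when symmetry is broken far from the interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pacard and Ritor\'e asked whether the equator of a round sphere remains a limit of nodal sets of solutions of $\e^2\Delta u=W'(u)$ when the metric is perturbed near a pole. We show that in general it does not, even if solutions of arbitrary energy are allowed. For perturbations of a symmetric metric that satisfy a local sign condition, we prove that limits of nodal sets obey a balancing law for the shortest geodesics joining them to the perturbation. We also prove a converse for isolated balanced minimal hypersurfaces of nonzero degree. On the sphere, among the equators that avoid a small cap, an arbitrarily small perturbation in the cap can leave exactly one, none, or all as limit interfaces.
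\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $(M^{n+1},g)$ be a closed connected Riemannian manifold, with $n\ge2$, and let $W$ be an even double-well potential. Solutions of the \emph{Allen-Cahn equation}
\begin{equation}\label{AC}
\e^2\Delta_g u-W'(u)=0\quad\text{in } M
\end{equation}
are the critical points of
\[
E_{\e,g}(u)=\int_M\Big(\frac\e2|\nabla u|^2+\frac{W(u)}{\e}\Big)\dvol_g .
\]
If their energy stays bounded as $\e\to0$, it concentrates on a generalized minimal hypersurface \cite{HT}. This paper concerns the converse problem of deciding which minimal hypersurfaces arise in this way.

We use two notions of limit. A nonempty compact set $Z\subset M$ is a \emph{nodal limit} if there are $\e_j\to0$ and solutions $u_j$ of \eqref{AC}, with $\e=\e_j$, such that $u_j^{-1}(0)\to Z$ in the Hausdorff distance. No bound on the energy or the Morse index is required. Next, let $\Gamma$ be a closed embedded minimal hypersurface which \emph{separates} $M$, so that $M\setminus\Gamma$ is the disjoint union of open sets $M_\pm$ with $\partial M_\pm=\Gamma$. We call $\Gamma$ a \emph{limit interface} if there are $\e_j\to0$ and solutions $u_j$ with
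\begin{equation}\label{conv}
u_j\to\pm1\ \text{ locally uniformly in }M_\pm,\qquad E_{\e_j,g}(u_j)\to\sigma\Area(\Gamma),
\end{equation}
where $\sigma=\int_{-1}^1\sqrt{2W}$. Every limit interface is a nodal limit.

Pacard and Ritor\'e \cite{PR} proved that $\Gamma$ is a limit interface if its Jacobi operator $J_\Gamma=\Delta_\Gamma+|A_\Gamma|^2+\Ric(\nu,\nu)$ has trivial kernel; see \cite{DP} for a variational approach. Caju and Gaspar \cite{CG} allowed a kernel, provided that
\begin{equation}\label{killing}
\ker J_\Gamma=\{\langle X,\nu\rangle: X\text{ is a Killing field of }M\}.
\end{equation}
The first hypothesis involves only the metric near $\Gamma$, while \eqref{killing} involves all of $M$. Pacard and Ritor\'e \cite[Section 5]{PR} raised the basic test of whether this difference matters. If the round metric is perturbed near the north pole, is the equator still a limit interface?

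Our first result answers this question. Let $g_0$ be the round metric on $S^{n+1}$, let $U$ be the open ball of radius $r<\pi/6$ about the north pole $p$, and let $\mathcal E$ be the set of equators disjoint from $\overline U$.

\begin{theorem}\label{sphere}
Let $g=e^{2\varphi}g_0$, where $\varphi\not\equiv0$ is smooth and supported in $\overline U$.
\begin{enumerate}
\item[(a)] If $\varphi\ge0$ or $\varphi\le0$, then exactly one member of $\mathcal E$ is a nodal limit. Its pole is the center of the smallest ball containing $\supp\varphi$, and it is a limit interface.
\item[(b)] If $\supp\varphi$ consists of two disjoint closed balls, with $\varphi\ge0$ on one and $\varphi\le0$ on the other, then no member of $\mathcal E$ is a nodal limit.
\item[(c)] There are functions $\varphi$, arbitrarily small in $C^\infty$, for which every member of $\mathcal E$ is a limit interface.
\end{enumerate}
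\end{theorem}

The answer is therefore negative, and the metric near a minimal hypersurface does not determine whether it is a limit interface. In (a), the selected equator depends only on the support of $\varphi$. It depends neither on the size of $\varphi$ nor on $W$.

\begin{remark}
A positive answer was stated in \cite[Theorem 5.2]{CG} (we refer to the version of June 2019). Parts (a) and (b) give counterexamples to that statement. The argument there approximates the perturbed metric by analytic ones, and these need not have Killing fields near $\Gamma$. The main theorem of \cite{CG} is not affected, and we use it below.
\end{remark}

Theorem \ref{sphere} follows from a general selection principle. Let $g_0$ now be any metric on $M$, let $g=g_0+h$ be another one, and put $K=\supp h\neq\emptyset$. We call $g$ a \emph{definite perturbation} of $g_0$ if $K$ is the disjoint union of compact sets $K_+$ and $K_-$, one of which may be empty, and for some $\theta>0$
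\begin{equation}\label{definite}
\pm h\ge\theta|h|\,g_0\quad\text{on }K_\pm .
\end{equation}
Here $|h|$ is the operator norm. We do not assume that $h$ is small or that $K$ is regular.

For a nonempty compact set $Z$ disjoint from $K$, let $\rho(Z)=\dist_{g_0}(Z,K)$. A \emph{shortest segment} is a unit speed $g_0$-geodesic $\gamma:[0,\rho(Z)]\to M$ from $Z$ to $K$. Its sign is $s(\gamma)=\pm1$ if it ends in $K_\pm$. For a Killing field $X$ of $g_0$, the quantity $\langle X,\gamma'\rangle$ is constant along $\gamma$. We say that $Z$ is \emph{balanced} if no Killing field $X$ of $g_0$ satisfies
\begin{equation}\label{push}
s(\gamma)\langle X,\gamma'\rangle>0\quad\text{for every shortest segment }\gamma .
\end{equation}
By separation of convex sets, this means that there are finitely many shortest segments $\gamma_i$, at least one, and weights $\lambda_i>0$ with $\sum_i\lambda_is(\gamma_i)\langle X,\gamma_i'\rangle=0$ for every Killing field $X$.

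\begin{theorem}\label{necessary}
Let $g$ be a definite perturbation of $g_0$. Every nodal limit $Z$ in $(M,g)$ that is disjoint from $K$ is balanced. More generally, \eqref{push} fails for every Killing field of $g_0$ defined on a neighborhood of $\{x:\dist_{g_0}(x,Z)\le\rho(Z)\}$.
\end{theorem}

For the converse, let $\Gamma$ be a separating minimal hypersurface of $(M,g_0)$ which satisfies \eqref{killing}, with $\ker J_\Gamma\ne0$. Let $\cO$ be its orbit under the identity component $G$ of the isometry group of $g_0$. The members of $\cO$ that avoid $K$ are also minimal for $g$. In Section \ref{segments} we attach an integer $\deg(\Gamma)$ to an isolated balanced member of $\cO$. It is computed from the shortest segments alone.

\begin{theorem}\label{sufficient}
Let $g$ be a definite perturbation of $g_0$, and let $\Gamma$ be as above and disjoint from $K$. Suppose that $\Gamma$ is an isolated balanced member of $\cO$ and that $\deg(\Gamma)\ne0$. Then \eqref{AC} has a solution $u_\e$ in $(M,g)$ for every small $\e>0$, and these solutions satisfy \eqref{conv} as $\e\to0$.
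\end{theorem}

When $h$ has one sign, the balanced hypersurfaces are the critical points of the Lipschitz function $\rho$ on $\cO$. An isolated critical point which is a local maximum has degree $\pm1$ (Corollary \ref{maximum}).

We now describe the closest earlier work. Mantoulidis \cite{Man} found degenerate minimal hypersurfaces that are not limits of phase transitions, and Chen and Gaspar \cite{ChG} gave connected stable examples. Our examples are unstable, occur in metrics arbitrarily close to the round one, and come with an existence theorem. Exponentially small forces govern transition layers on an interval, by Carr and Pego \cite{CP} and Fusco and Hale \cite{FH}. They also govern a straight interface in a planar channel, by Alikakos, Fusco and Kowalczyk \cite{AFK}. Distance functions locate the spikes of singularly perturbed Dirichlet problems, as shown by Ni and Wei \cite{NW}; see \cite{GP} for the role of their nonsmooth critical points. In our setting the symmetry is broken by a smooth tensor, which vanishes to infinite order at the points that matter, and those points may lie on the cut locus of $Z$. We therefore determine the sign of the force without computing an asymptotic expansion of it.

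The proof of Theorem \ref{necessary} starts, as in \cite{CG}, by testing the equation with the derivative of $u$ along a Killing field. This gives an identity of Kazdan-Warner type \cite{KW} supported in $K$. We show that near any point outside $Z$, the function $1-|u|$ is asymptotically a positive superposition of exponentials, whose directions are those of the minimizing geodesics from $Z$. This fixes the sign of the integrand near the points of $K$ closest to $Z$, and the rest of $K$ contributes exponentially less. For Theorem \ref{sufficient} we deform $g_0$ to $g$. The same sign prevents solutions from sliding away along $\cO$, so a Leray-Schauder degree is preserved, and we compute this degree at the start of the deformation.

Section \ref{pre} contains notation and the results that we quote. Theorem \ref{necessary} is proved in Section \ref{obstruction} and Theorem \ref{sufficient} in Section \ref{existence}. In Section \ref{applications} we prove Theorem \ref{sphere} and give other consequences.

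\section{Preliminaries}\label{pre}

\subsection{Hypotheses on \texorpdfstring{$W$}{W} and elementary estimates}
We assume that $W\in C^\infty(\R)$ is even and that
\begin{enumerate}
\item $W(1)=0$, $W'<0$ on $(0,1)$, and $W'>0$ on $(1,\infty)$;
\item $W''(0)<0$ and $W''(1)=\kappa^2$, with $\kappa>0$.
\end{enumerate}
By the maximum principle, a solution $u\not\equiv\pm1$ satisfies $|u|<1$. Both $v=1-u$ and $v=1+u$ are then positive solutions of
\begin{equation}\label{eqv}
\e^2\Delta v=Q(v)v,\qquad Q(v)=-W'(1-v)/v,
\end{equation}
where $Q$ is smooth and $Q(0)=\kappa^2$. The Harnack inequality and interior estimates on balls of radius $\e$ give
\begin{equation}\label{harnack}
\e^k|\nabla^kv|\le C_kv\qquad(k\ge1).
\end{equation}
The constants are uniform for small $\e$ and for metrics in a $C^\infty$-compact set.

\subsection{Convergence, index and existence results}
We write $m(u)$ and $n(u)$ for the Morse index and the nullity of a solution. The following three results are used only in Section \ref{existence}.

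\begin{theorem}[Hutchinson-Tonegawa \cite{HT}; see \cite{Gua} for manifolds]\label{thmHT}
Let $g_j\to g_\infty$ smoothly, let $\e_j\to0$, and let $u_j$ be solutions for $(g_j,\e_j)$ with bounded energy. Along a subsequence, $u_j$ converges in $L^2$ to some $\chi\in BV(M;\{\pm1\})$, and the energy measures converge to $\sigma\|V\|$, where $V$ is a stationary integral $n$-varifold in $(M,g_\infty)$. The perimeter measure of $\{\chi=1\}$ is at most $\|V\|$, and $u_j\to\chi$ locally uniformly outside $\supp\|V\|$.
\end{theorem}

The estimates in the proof are uniform over compact sets of metrics, which is why $g_j$ is allowed to vary.

\begin{theorem}[Gaspar {\cite[Theorem A]{Gas}}, Chodosh-Mantoulidis {\cite[Theorem 5.11]{CM}}]\label{thmindex}
Suppose in addition that the metric is fixed and that $V$ is a closed two-sided embedded minimal hypersurface $\Gamma$ with multiplicity one. Then, for large $j$,
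\[
\ind(\Gamma)\le m(u_j),\qquad m(u_j)+n(u_j)\le\ind(\Gamma)+\Null(\Gamma).
\]
\end{theorem}

\begin{theorem}[Caju-Gaspar {\cite[Theorem 1.1]{CG}}]\label{thmCG}
Let $\Gamma$ be a separating minimal hypersurface of $(M,g_0)$ satisfying \eqref{killing}. Then there are solutions for $g_0$, for all small $\e$, which satisfy \eqref{conv} as $\e\to0$.
\end{theorem}

\subsection{Shortest segments and the degree}\label{segments}
From now on $g=g_0+h$ is a definite perturbation, and
\[
g_t=g_0+th,\qquad t\in[0,1].
\]
Let $Z$ be disjoint from $K$. Up to the first time it meets $K$, a curve starting on $Z$ has the same length in all the metrics $g_t$. Hence $\rho(Z)$, the shortest segments, and the set of points within distance $\rho(Z)$ of $Z$ are the same for all $g_t$. Also, $h$ vanishes at the endpoint of each shortest segment, by continuity.

Let $\Gamma$ and $\cO$ be as in Theorem \ref{sufficient}. We keep track of the two sides, so $\cO$ is the $G$-orbit of the function $\chi_\Gamma$ which equals $\pm1$ on $M_\pm$. It is a compact manifold. By \eqref{killing}, the map $X\mapsto\langle X,\nu\rangle$ sends the Killing fields onto $T_\Sigma\cO=\ker J_\Sigma$ for each $\Sigma\in\cO$. In particular $\dim\cO=\Null(\Gamma)$.

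If $\Sigma\in\cO$ avoids $K$, each shortest segment $\gamma$ leaves $\Sigma$ orthogonally. Thus $\langle X,\gamma'\rangle$ depends only on $\langle X,\nu\rangle$, and defines a covector $\mu_\gamma\in T^*_\Sigma\cO$. Put
\[
\cC(\Sigma)=\conv\{s(\gamma)\mu_\gamma:\gamma\text{ is a shortest segment from }\Sigma\}.
\]
This set is compact, and $\Sigma$ is balanced exactly when $0\in\cC(\Sigma)$. Call $Y\in T_\Sigma\cO$ \emph{positive} if $\xi(Y)>0$ for all $\xi\in\cC(\Sigma)$. The positive vectors at $\Sigma$ form a convex set, which is nonempty exactly when $\Sigma$ is not balanced. Limits of shortest segments are shortest segments, so positivity is an open condition in $T\cO$. A partition of unity then gives a smooth positive vector field on the set of unbalanced hypersurfaces.

\begin{definition}\label{defdeg}
Let $B\subset\cO$ be a closed coordinate ball centered at $\Gamma$, whose members avoid $K$, and which contains no balanced point other than $\Gamma$. Then $\deg(\Gamma)$ is the Brouwer degree of a positive vector field $Y$ on $\partial B$.
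\end{definition}

By convexity and homotopy invariance, this does not depend on $Y$ or $B$. If a positive field on $B\setminus\{\Gamma\}$ has nonzero degree, then $\Gamma$ is necessarily balanced, since otherwise there would be a positive field on all of $B$.

\section{An exponentially small obstruction}\label{obstruction}

Throughout this section $t_j\to t_\infty$ in $[0,1]$, $\e_j\to0$, and $u_j$ solves \eqref{AC} for $(g_{t_j},\e_j)$. We assume that $u_j^{-1}(0)$ converges to a nonempty compact set $Z$ disjoint from $K$. We write
\[
v_j=1-|u_j|,\qquad w_j=-\e_j\log v_j,\qquad d=\dist_{g_{t_\infty}}(\cdot,Z),\qquad\rho=\rho(Z).
\]

\subsection{Solutions away from the nodal set}
For $x\notin Z$, let $S_x\subset T_xM$ be the compact set of final velocities of the unit speed minimizing $g_{t_\infty}$-geodesics from $Z$ to $x$. Part (a) below is a version of Varadhan's formula \cite{Var}, proved by the viscosity method as in \cite{NW}. The Hessian bound used for (b) is of the type introduced by Hamilton \cite{Ham}.

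\begin{proposition}\label{tail}
\begin{enumerate}
\item[(a)] $w_j\to\kappa d$ uniformly on $M$.
\item[(b)] If $x_j\to x\notin Z$, then, along a subsequence,
\[
\frac{v_j(\exp_{x_j}(\e_jy))}{v_j(x_j)}\longrightarrow \Phi(y)=\int_{S_x}e^{-\kappa\langle\omega,y\rangle}\,d\mathfrak m(\omega)
\]
in $C^\infty_{\rm loc}$, where $\mathfrak m$ is a probability measure on $S_x$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: $v_j\to0$ locally uniformly in $M\setminus Z$.}
Fix $x\notin Z$. Changing signs, we may assume $u_j>0$ in a fixed neighborhood of $x$. Consider all subsequential limits of $u_j(\exp_{x_j}(\e_j\,\cdot))$ with $x_j\to x$. They solve $\Delta\bar u=W'(\bar u)$ in $\R^{n+1}$ and take values in $[0,1]$. By a diagonal argument, they form a compact translation invariant family.

The zero function is not in this family. If it were, dividing by $u_j(x_j)$ and using the Harnack inequality would give a positive entire solution of $\Delta f=W''(0)f$. This is impossible, since $W''(0)<0$ and the first Dirichlet eigenvalue of large balls tends to zero. Now suppose that a member of the family has infimum $c<1$. A limit of its translates attains the minimum $c$, so $W'(c)\ge0$ and hence $c=0$. That limit vanishes identically by the strong maximum principle, a contradiction. So every member equals $1$.

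\emph{Step 2: proof of (a).}
By \eqref{harnack} the functions $w_j\ge0$ are uniformly Lipschitz on $M$, and $w_j$ vanishes on $u_j^{-1}(0)$. Hence a subsequence converges uniformly to some $w\ge0$ with $w=0$ on $Z$. Off the nodal set, \eqref{eqv} reads
\begin{equation}\label{HJ}
|\nabla w_j|^2-\e_j\Delta w_j=Q(v_j).
\end{equation}
By Step 1, $w$ is a viscosity solution of $|\nabla w|^2=\kappa^2$ in $M\setminus Z$. The only such solution vanishing on $Z$ is $\kappa d$; see \cite{MM}.

\emph{Step 3: $\nabla^2w_j$ is locally uniformly bounded above in $M\setminus Z$.}
We work in a compact subset of $M\setminus Z$ and omit the index $j$. Let $H=\nabla^2w$. By \eqref{harnack}, both $|\nabla w|$ and $\e|H|$ are bounded. Also $|\nabla^2(Q(v))|\le C\e^{-2}v$, which tends to zero by (a). We differentiate \eqref{HJ} twice. Commuting derivatives produces terms bounded by $C(|\nabla w|^2+\e|H|+\e|\nabla w|)$, so
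\begin{equation}\label{riccati}
2H^2+2\nabla_{\nabla w}H-\e\Delta H=O(1).
\end{equation}
Let $0\le\zeta\le1$ be a cutoff function supported in the compact set. Suppose that $\zeta^2H(e,e)$ has a positive maximum on the unit tangent bundle at $(z,e)$. Extend $e$ by parallel transport along the geodesics from $z$, and put $f=H(e,e)$. At $z$ we have
\[
(\nabla H)(e,e)=\nabla f=-2f\,\nabla\zeta/\zeta,\qquad(\Delta H)(e,e)=\Delta f\le Cf/\zeta^2,
\]
and $H^2(e,e)\ge f^2$. Evaluating \eqref{riccati} on $(e,e)$ and multiplying by $\zeta^4$ gives $(\zeta^2f)^2\le C(1+\zeta^2f)$. This proves the bound.

\emph{Step 4: proof of (b).}
By \eqref{harnack} and Step 1, a subsequence of the quotients converges to a positive solution of $\Delta\Phi=\kappa^2\Phi$ on $T_xM$ with $\Phi(0)=1$. Every such solution has the form $\int e^{-\kappa\langle\omega,y\rangle}d\mathfrak m(\omega)$ for a probability measure $\mathfrak m$ on the unit sphere \cite{CL}. It remains to show that $\supp\mathfrak m\subset S_x$.

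Fix $y$. The gradients of $w_j$ at the points $\exp_{x_j}(\e_jy)$ converge to $b=-\nabla\log\Phi(y)$. By (a) and Step 3, for all small $z\in T_xM$,
\[
\kappa d(\exp_xz)\le\kappa d(x)+\langle b,z\rangle+C|z|^2 .
\]
By the first variation formula, the one-sided derivative of $d$ at $x$ in the direction $z$ is $\min_{\omega\in S_x}\langle\omega,z\rangle$. Thus $\langle b,z\rangle\ge\kappa\min_{S_x}\langle\omega,z\rangle$ for all $z$, which means that $b/\kappa\in\conv S_x$. Explicitly,
\[
\frac{\int\omega\,e^{-\kappa\langle\omega,y\rangle}\,d\mathfrak m(\omega)}{\int e^{-\kappa\langle\omega,y\rangle}\,d\mathfrak m(\omega)}\in\conv S_x\qquad\text{for every }y .
\]
Given $\omega_0\in\supp\mathfrak m$, take $y=-R\omega_0$ and let $R\to\infty$. The left-hand side tends to $\omega_0$. A unit vector in the convex hull of a compact set of unit vectors belongs to that set, so $\omega_0\in S_x$.
\end{proof}

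\subsection{The force exerted by the perturbation}
Write $E_t=E_{\e,g_t}$, and define
\[
P_t=\frac{E_t-E_0}{t}\quad(t>0),\qquad P_0=\frac{d}{dt}\Big|_{t=0}E_t .
\]
Taking gradients and traces with respect to $g_0$, we have
\[
P_t(u)=\int_K\Big(\frac\e2A_t(\nabla u,\nabla u)+b_t\frac{W(u)}\e\Big)\dvol_{g_0}.
\]
Expanding the inverse metric and the volume form shows that, uniformly in $t\in[0,1]$,
\begin{equation}\label{coeff}
A_t=\tfrac12(\tr h)g_0-h+O(|h|^2),\qquad b_t=\tfrac12\tr h+O(|h|^2).
\end{equation}
For a vector field $X$, let $Xu=du(X)$ and define
\[
F_t(u,X)=dP_t(u)[Xu].
\]

\begin{proposition}\label{force}
Let $X_j\to X$ be smoothly converging vector fields. Suppose that $s(\gamma)\langle X,\gamma'\rangle>0$ at the endpoint of every shortest segment $\gamma$ from $Z$ to $K$. Then, for every $\delta>0$ and all large $j$,
\[
F_{t_j}(u_j,X_j)\le-e^{-2\kappa(\rho+\delta)/\e_j}.
\]
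\end{proposition}

\begin{proof}
For large $j$ the function $u_j$ has no zeros near $K$. Then $F_{t_j}(u_j,X_j)=\int_KI_j\dvol_{g_0}$, where
\[
I_j=\e_jA_{t_j}\big(\nabla v_j,\nabla(X_jv_j)\big)+\e_j^{-1}b_{t_j}Q(v_j)\,v_j\,X_jv_j .
\]
By compactness there is $\eta>0$ such that $s(\gamma)\langle X,\gamma'\rangle\ge\eta$ at the endpoint of every shortest segment. Put $c=\kappa^3\theta\eta/2$. We claim that there is $\delta_0>0$ such that, for large $j$,
\begin{equation}\label{sign}
\e_j^2I_j\le-c\,|h|\,v_j^2\qquad\text{on }K\cap\{d\le\rho+3\delta_0\}.
\end{equation}

Otherwise, along a subsequence, the inequality fails at points $x_j\in K$ converging to a point $x\in K$ with $d(x)=\rho$. Both sides vanish where $h=0$, so $h(x_j)\ne0$. On the other hand $h(x)=0$, and in particular $g_{t_\infty}=g_0$ at $x$. Let $s=\pm1$ according as $x\in K_\pm$. By \eqref{definite} we may assume that
\[
h(x_j)/|h(x_j)|\to s\,k,\qquad\text{where }k\ge\theta g_0 .
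\]
Let $\Phi$ and $\mathfrak m$ be given by Proposition \ref{tail}(b), and let $A=\frac12(\tr k)g_0-k$. We treat $X=X(x)$ as a constant vector. By \eqref{coeff}, the values of $\e_j^2I_j/(|h|v_j^2)$ at $x_j$ converge to
\begin{multline}\label{limit}
s\Big[A\big(\nabla\Phi,\nabla(X\Phi)\big)+\tfrac12(\tr k)\kappa^2\,\Phi\,X\Phi\Big](0)\\
=-\kappa^3\iint s\langle X,\omega'\rangle\,\beta(\omega,\omega')\,d\mathfrak m(\omega)\,d\mathfrak m(\omega'),
\end{multline}
where
\[
\beta(\omega,\omega')=\tfrac12(\tr k)\big(1+\langle\omega,\omega'\rangle\big)-k(\omega,\omega').
\]
Put $\omega_\pm=(\omega\pm\omega')/2$, so that $|\omega_+|^2+|\omega_-|^2=1$. Then
\[
\beta=(\tr k)|\omega_+|^2-k(\omega_+,\omega_+)+k(\omega_-,\omega_-)\ge n\theta|\omega_+|^2+\theta|\omega_-|^2\ge\theta .
\]
Every $\omega'\in S_x$ is the final velocity of a shortest segment of sign $s$, so $s\langle X,\omega'\rangle\ge\eta$. Hence \eqref{limit} is at most $-2c$. This contradicts the choice of $x_j$ and proves \eqref{sign}.

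We may assume $\delta\le\delta_0$. On $K\cap\{d>\rho+3\delta_0\}$, \eqref{harnack} and Proposition \ref{tail}(a) give, for large $j$,
\[
|I_j|\le C\e_j^{-2}v_j^2\le e^{-2\kappa(\rho+2\delta_0)/\e_j}.
\]
Since $K$ is the closure of $\{h\ne0\}$, there is a ball on which $|h|$ has a positive lower bound and $d\le\rho+\delta/2$. By \eqref{sign} and Proposition \ref{tail}(a), the integral of $I_j$ over this ball is at most $-2e^{-2\kappa(\rho+\delta)/\e_j}$ for large $j$. On the rest of $K\cap\{d\le\rho+3\delta_0\}$ we have $I_j\le0$. Adding the three contributions proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{necessary}]
Take $t_j=1$, and suppose that a Killing field $X$ as in the statement satisfies \eqref{push}. After multiplying by a cutoff function, we may assume that $X$ is a smooth vector field on $M$ which is Killing for $g_0$ on $\{d<\rho+3\delta\}$, for some $\delta>0$. Integration by parts gives, for any smooth $u$,
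\begin{equation}\label{pohozaev}
dE_0(u)[Xu]=\int_M\Big[\e\langle\nabla_{\nabla u}X,\nabla u\rangle-\Big(\frac\e2|\nabla u|^2+\frac{W(u)}\e\Big)\Div X\Big]\dvol_{g_0}.
\end{equation}
The integrand vanishes wherever $X$ is Killing. Elsewhere, for $u=u_j$, it is bounded by $C\e_j^{-1}v_j^2$. Since $dE_1(u_j)=0$, Proposition \ref{tail}(a) gives
\[
|F_1(u_j,X)|=|dE_0(u_j)[Xu_j]|\le e^{-2\kappa(\rho+2\delta)/\e_j}
\]
for large $j$. This contradicts Proposition \ref{force}.
\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{sufficient}}{1.4}}\label{existence}

Fix $B$ and $Y$ as in Definition \ref{defdeg}, and put $\alpha=\Area(\Gamma)$. Choose Killing fields $X_\Sigma$ of $g_0$, depending continuously on $\Sigma\in\partial B$, which induce $Y(\Sigma)$. Then $X_\Sigma$ satisfies \eqref{push} for $Z=\Sigma$.

\subsection{Localization}
We first assign a position in $\cO$ to every function close to $\cO$, where we identify $\Sigma$ with $\chi_\Sigma\in L^2(M,g_0)$. Let $\Pi_N$ be the projection onto the first $N$ eigenspaces of $\Delta_{g_0}$. The stabilizers of $\Pi_N\chi_\Gamma$ in $G$ form a decreasing sequence of compact Lie groups, whose intersection is the stabilizer of $\chi_\Gamma$. Such a sequence is eventually constant. So, for large $N$, the map $\Pi_N$ embeds $\cO$ as an orbit in a Euclidean space. Composing $\Pi_N$ with the nearest point projection gives a smooth $G$-equivariant map
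\[
\pi:\{u\in L^2:\dist_{L^2}(u,\cO)<\eta_0\}\to\cO,\qquad\pi(\chi_\Sigma)=\Sigma,
\]
for some $\eta_0>0$. For $0<\eta<\eta_0$, consider the conditions
\begin{equation}\label{box}
E_t(u)\le\sigma(\alpha+\eta),\qquad\dist_{L^2}(u,\cO)\le\eta,\qquad\pi(u)\in B .
\end{equation}
Let $\cS_{\e,t}$ be the set of solutions for $(g_t,\e)$ that satisfy \eqref{box}.

\begin{lemma}\label{compact}
If $\eta$ is small enough, the following holds. Whenever $\e_j\to0$ and $u_j\in\cS_{\e_j,t_j}$, there is $\Sigma\in B$ such that, along a subsequence,
\[
u_j\to\chi_\Sigma\ \text{ in $L^2$ and locally uniformly off }\Sigma,\qquad E_{t_j}(u_j)\to\sigma\alpha .
\]
In particular $\pi(u_j)\to\Sigma$, and $u_j^{-1}(0)\to\Sigma$ in the Hausdorff distance.
\end{lemma}

\begin{proof}
Theorem \ref{thmHT} produces a triple $(t,\chi,V)$. Here $V$ is a stationary integral varifold for $g_t$, of mass at most $\alpha+\eta$, and $\|V\|$ dominates the perimeter measure of $\{\chi=1\}$. Moreover $\dist_{L^2}(\chi,\cO)\le\eta$ and $\pi(\chi)\in B$. It suffices to show that, for small $\eta$, any such triple has $\chi=\chi_\Sigma$ and $V=\Sigma$ with multiplicity one, for some $\Sigma\in\cO$.

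Consider such triples $(t_k,\chi_k,V_k)$ with $\eta_k\to0$. Along a subsequence, $\chi_k\to\chi_{\Sigma}$ in $L^2$ for some $\Sigma\in B$. Lower semicontinuity of the perimeter and the mass bound imply that $\|V_k\|$ converges to the area measure of $\Sigma$. By the monotonicity formula the supports converge to $\Sigma$, so they eventually avoid $K$. By Allard's theorem \cite{All}, $V_k$ is then a multiplicity one $g_0$-minimal normal graph over $\Sigma$, converging smoothly to $\Sigma$.

By \eqref{killing} and the implicit function theorem, we can move $V_k$ by isometries tending to the identity so that its graph function is $L^2$-orthogonal to $\ker J_\Sigma$. This function vanishes for large $k$. Otherwise its normalizations would subconverge to a nonzero Jacobi field orthogonal to $\ker J_\Sigma$. Thus $V_k=\Sigma_k\in\cO$, with $\Sigma_k\to\Sigma$. Finally, $\chi_k$ is locally constant off $\Sigma_k$ and is $L^2$-close to $\chi_{\Sigma_k}$, so the two functions agree.
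\end{proof}

We fix such an $\eta$.

\begin{lemma}\label{apriori}
For all small $\e$, all $t\in[0,1]$ and all $u\in\cS_{\e,t}$:
\begin{enumerate}
\item[(i)] the two inequalities in \eqref{box} are strict;
\item[(ii)] if $\pi(u)\in\partial B$, then $F_t(u,X_{\pi(u)})<0$ and $t=0$;
\item[(iii)] if $t=0$, then $m(u)=\ind(\Gamma)$, and the orbit $Gu$ is a nondegenerate critical manifold of $E_0$ on which $\pi$ is a finite covering of $\cO$.
\end{enumerate}
Moreover, $\cS_{\e,0}$ is not empty.
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{compact}. Suppose that the inequality in (ii) fails for a sequence $u_j$ with $\e_j\to0$. By Lemma \ref{compact} we may assume that the nodal sets converge to some $\Sigma\in\partial B$, and that $X_{\pi(u_j)}\to X_\Sigma$. This contradicts Proposition \ref{force}. If $t>0$, then $dE_t(u)=0$ and \eqref{pohozaev} give $F_t(u,X)=0$ for every Killing field $X$ of $g_0$. So the inequality in (ii) forces $t=0$.

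For (iii), Lemma \ref{compact} and Theorem \ref{thmindex} give $m(u)\ge\ind(\Gamma)$ and $m(u)+n(u)\le\ind(\Gamma)+\dim\cO$ when $\e$ is small. The equivariant map $\pi:Gu\to\cO$ is a surjective submersion, and the tangent space of $Gu$ lies in the kernel of the linearized equation. Hence
\[
\dim\cO\le\dim Gu\le n(u)\le\dim\cO+\ind(\Gamma)-m(u)\le\dim\cO .
\]
Equality holds throughout, which proves (iii). The last assertion follows from Theorem \ref{thmCG}.
\end{proof}

\subsection{Existence of solutions of \texorpdfstring{\eqref{AC}}{(1.1)}}
Fix $\e$ as in Lemma \ref{apriori}. The solutions for $g_t$ are the zeros in $C^1(M)$ of
\[
\Psi_t(u)=u-(1-\Delta_{g_t})^{-1}\big(u-\e^{-2}W'(u)\big).
\]
This map is a compact perturbation of the identity, and it is the $H^1(g_t)$-gradient of $E_t/\e$. Its zeros, for $t\in[0,1]$, lie in a compact set. Let $\mathcal U_t$ be the set of $u\in C^1(M)$ for which the inequalities in \eqref{box} are strict and $\pi(u)\in\operatorname{int}B$, intersected with an open ball containing that compact set. By (i) and (ii), no zero meets the boundary of these sets as $t$ ranges over $(0,1]$. Hence the Leray-Schauder degree
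\[
D=\deg_{LS}(\Psi_t,\mathcal U_t,0)
\]
does not depend on $t\in(0,1]$. We compute it by letting $t\to0$, with $\e$ fixed.

Nondegenerate critical manifolds are isolated, so the compact set $\cS_{\e,0}$ meets only finitely many orbits. The first two conditions in \eqref{box} are $G$-invariant when $t=0$. By (iii), it follows that $\cS_{\e,0}$ is a disjoint union of discs $B_1,\dots,B_L$, with $L\ge1$, each mapped diffeomorphically onto $B$ by $\pi$. For small $t$, the set $\cS_{\e,t}$ lies in an arbitrarily small neighborhood of these discs.

Near each disc we apply the Lyapunov-Schmidt reduction at a nondegenerate critical manifold \cite[Chapter 2]{AM}. The critical points of $E_t=E_0+tP_t$ correspond to those of a function on the orbit which has the form
\[
\text{constant}+t\big(P_0+o(1)\big)\qquad\text{in }C^1\text{, as }t\to0 .
\]
The normal part of the Hessian is invertible and has $\ind(\Gamma)$ negative eigenvalues. By the product formula for the degree, the disc $B_i$ therefore contributes $(-1)^{\ind(\Gamma)}$ times the degree of $\nabla(P_0|_{B_i})$ on $\partial B_i$, provided that this gradient does not vanish there.

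Let $u\in\partial B_i$ and $X=X_{\pi(u)}$. The flow of $X$ moves $u$ with velocity $-Xu$, and this vector projects under $\pi$ to $Y$. By (ii),
\[
dP_0(u)[-Xu]=-F_0(u,X)>0 .
\]
Thus, after identifying $B_i$ with $B$, the gradient of $P_0$ has positive inner product with $Y$ along $\partial B$. The two fields have the same degree, and so
\[
D=(-1)^{\ind(\Gamma)}\,L\,\deg(\Gamma)\ne0 .
\]

Consequently $\cS_{\e,1}$ is nonempty for every small $\e$. By Lemma \ref{compact}, any sequence $u_j\in\cS_{\e_j,1}$ with $\e_j\to0$ has a subsequence satisfying \eqref{conv} for some $\Sigma\in B$. Theorem \ref{necessary} shows that $\Sigma$ is balanced, so $\Sigma=\Gamma$. This proves Theorem \ref{sufficient}.\qed

\begin{remark}\label{stable}
The proof also gives a stability property. Given $\delta>0$, for small $\e$ every $u\in\cS_{\e,1}$ satisfies
\begin{equation}\label{open}
|E_{\e,g}(u)-\sigma\alpha|<\delta,\qquad\pm u>0\ \text{ on }M_\pm\cap\{\dist_{g_0}(\cdot,\Gamma)\ge\delta\}.
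\end{equation}
These conditions are open in $(g,u)$. Since $D\ne0$, for this fixed $\e$ every metric sufficiently $C^\infty$-close to $g$ also has a solution satisfying \eqref{open}.
\end{remark}

\section{Applications and concluding remarks}\label{applications}

\subsection{Perturbations of the round sphere}
We prove Theorem \ref{sphere}. For $a\in S^{n+1}$ let $\Gamma_a=\{x:\langle x,a\rangle=0\}$, with positive side $\{\langle x,a\rangle>0\}$. Its Jacobi operator is $\Delta+n$, so \eqref{killing} holds, and $\cO=S^{n+1}$. The set $\mathcal E$ corresponds to
\[
\mathcal A=\{a:\dist(a,p)<\pi/2-r\}.
\]

Let $K\subset\overline U$ be the support of a definite perturbation, and put $R(a)=\max_{x\in K}\dist(a,x)$. For $a\in\mathcal A$ we have $0<R(a)<\pi/2$, and the shortest segments from $\Gamma_a$ end at the points of $K$ farthest from $a$. Write such a point as
\begin{equation}\label{polar}
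x=\cos R(a)\,a+\sin R(a)\,\xi,\qquad\xi\in T_aS^{n+1},\quad|\xi|=1 .
\end{equation}
The segment $\gamma$ ending at $x$ starts at $\xi\in\Gamma_a$ with velocity $a$. For a skew-symmetric matrix $X$ we have $\langle X\xi,a\rangle=-\langle\xi,Xa\rangle$. Hence $\mu_\gamma=-\xi$.

\begin{proof}[Proof of (a)]
Let $s$ be the sign of $\varphi$, and let $c$ minimize $R$ on $S^{n+1}$. Then $R(c)\le r$, so $\dist(c,p)\le2r$ and $c\in\mathcal A$. Let $a\in\mathcal A\setminus\{c\}$, and let $x$ be as in \eqref{polar}. Since $\langle x,c\rangle\ge\cos R(c)\ge\cos R(a)$, we get
\[
\sin R(a)\,\langle\xi,c\rangle\ge\cos R(a)\,\big(1-\langle a,c\rangle\big)>0 .
\]
Thus $Y(a)=-s\,(c-\langle a,c\rangle a)$ is a positive vector field on $\mathcal A\setminus\{c\}$. It has a nondegenerate zero at $c$. So $c$ is the only balanced point of $\mathcal A$, and its degree is $\pm1$. In particular the minimizer $c$ is unique. Theorems \ref{necessary} and \ref{sufficient} now give (a).
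\end{proof}

\begin{proof}[Proof of (b)]
Let $a\in\mathcal A$. Each of the two balls has a unique point farthest from $a$, unless $a$ is its center. In that case the other ball lies strictly farther from $a$. Hence at most one shortest segment ends in each ball. If there is only one segment, then $\cC(\Gamma_a)$ is a single unit vector. If there are two, then $\cC(\Gamma_a)=\conv\{-\xi_+,\xi_-\}$. This contains $0$ only if $\xi_+=\xi_-$, and then the two endpoints would coincide by \eqref{polar}. So $\Gamma_a$ is not balanced, and Theorem \ref{necessary} applies.
\end{proof}

For (c) we show that any given equator can be selected by adding finitely many bumps.

\begin{lemma}\label{bumps}
Let $a_*\in\mathcal A$. Suppose that $\supp\varphi$ is a finite, possibly empty, union of disjoint closed balls in $U$, on each of which $\varphi$ has one sign. Then there is $\psi$, arbitrarily small in $C^\infty$, such that $\varphi+\psi$ has the same property and $\Gamma_{a_*}$ is an isolated balanced equator of degree $\pm1$ for $e^{2(\varphi+\psi)}g_0$.
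\end{lemma}

\begin{proof}
The supremum of $\dist(a_*,\cdot)$ on $U$ is not attained. So there is a geodesic sphere about $a_*$ which meets $U$ and strictly encloses $\supp\varphi$. Choose points $x_0,\dots,x_{n+1}\in U$ on this sphere, with directions $\xi_0,\dots,\xi_{n+1}$ from $a_*$, such that $\xi_1,\dots,\xi_{n+1}$ is a basis and
\[
\xi_0=\sum_{i\ge1}\lambda_i\xi_i,\qquad\lambda_i>0 .
\]
The $\xi_i$ are distinct unit vectors, so $\sum_{i\ge1}\lambda_i>1$. Hence $\xi_0,\dots,\xi_{n+1}$ are affinely independent. Take closed balls in $U$ about the $x_i$, all of the same small radius, disjoint from each other and from $\supp\varphi$. Let $\psi$ be negative inside the ball about $x_0$, positive inside the others, and zero elsewhere. Its amplitude can be as small as we like.

We work in a coordinate chart about $a_*$. Put $s_0=-1$, $\lambda_0=1$, and $s_i=1$ for $i\ge1$. Let $r_i(a)=\dist(a,x_i)$ and $\ell_i(a)=s_i\,dr_i(a)$. For $a$ near $a_*$,
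\[
\cC(\Gamma_a)=\conv\{\ell_i(a):r_i(a)=\max_lr_l(a)\}.
\]
Moreover $\ell_i(a_*)=-s_i\xi_i$, so $\sum_{i\ge0}\lambda_i\ell_i(a_*)=0$. It follows that $b\mapsto(\ell_i(a_*)b)_i$ is a linear isomorphism onto the hyperplane $\Lambda=\{y\in\R^{n+2}:\sum\lambda_iy_i=0\}$. Define $y(a)\in\Lambda$ by
\[
y_i(a)=r_i(a)-\frac{\sum_l\lambda_lr_l(a)}{\sum_l\lambda_l}.
\]
Then $y(a_*)=0$, and by affine independence $y$ is a local diffeomorphism at $a_*$. Define $Y(a)$ by $\ell_i(a_*)Y(a)=y_i(a)$ for all $i$. This vector field has a nondegenerate zero at $a_*$.

If $r_i(a)$ is maximal, then $y_i(a)=\max_ly_l(a)\ge c|y(a)|$, where $c>0$ depends only on the $\lambda_l$. Hence
\[
\ell_i(a)Y(a)\ge\big(c-C|a-a_*|\big)|y(a)|>0
\]
for $a\ne a_*$ close to $a_*$. So $Y$ is positive on a punctured neighborhood of $a_*$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of (c)]
Let $(a_k)$ be dense in $\mathcal A$, and fix a complete distance inducing the topology of $C^\infty(S^{n+1})$. Starting from $\varphi_0=0$, we construct $\varphi_k$ from $\varphi_{k-1}$ by Lemma \ref{bumps}, with $a_*=a_k$. Remark \ref{stable} gives $\e_k<1/k$ and a closed ball $\mathcal B_k$ of radius at most $2^{-k}$ about $\varphi_k$ with the following property. For every $\varphi\in\mathcal B_k$, the metric $e^{2\varphi}g_0$ has a solution with $\e=\e_k$ which satisfies \eqref{open} for $\Gamma_{a_k}$, with $\delta=1/k$. We choose $\varphi_k$ and then $\mathcal B_k$ inside the interior of $\mathcal B_{k-1}$, where $\mathcal B_0$ is any prescribed ball about $0$.

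The limit $\varphi$ is supported in $\overline U$ and belongs to every $\mathcal B_k$. It is nonzero because the added bumps have disjoint supports. Given $a\in\mathcal A$, take a subsequence with $a_k\to a$. The corresponding solutions have nodal sets converging to $\Gamma_a$ and energies converging to $\sigma\Area(\Gamma_a)$. They converge to $\pm1$ locally uniformly on the two sides by Step 1 of Proposition \ref{tail}, which holds for any metric. Thus \eqref{conv} holds for $\Gamma_a$.
\end{proof}

\subsection{Other minimal hypersurfaces}
The negative answer is not special to the equator.

\begin{corollary}\label{nonlocal}
Let $\Gamma$ be a closed embedded minimal hypersurface of $(M,g_0)$. Suppose that some Killing field defined near $\Gamma$ is not everywhere tangent to $\Gamma$. Then there are conformal metrics, arbitrarily $C^\infty$-close to $g_0$ and equal to $g_0$ near $\Gamma$, for which $\Gamma$ is not a nodal limit.
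\end{corollary}

\begin{proof}
Choose $y\in\Gamma$ and a unit normal $\nu$ at $y$ with $\langle X,\nu\rangle>0$, where $X$ is the Killing field. For small $\tau>0$, let $K$ be the closed ball of radius $\tau$ about $\exp_y(2\tau\nu)$. Take $g=e^{2\varphi}g_0$ with $\varphi\ge0$ and $\supp\varphi=K$. The only shortest segment starts at $y$ with velocity $\nu$. So $X$ satisfies \eqref{push}, and Theorem \ref{necessary} applies.
\end{proof}

Together with \cite{PR}, this shows that a separating minimal hypersurface satisfying \eqref{killing} is a limit interface for \emph{every} metric that agrees with $g_0$ near it if and only if it is nondegenerate.

In the other direction we have the following simple criterion.

\begin{corollary}\label{maximum}
Let $g$ be a definite perturbation with $K=K_+$ or $K=K_-$, and let $\cO$ be as in Theorem \ref{sufficient}. An isolated balanced member $\Gamma$ of $\cO$ which locally maximizes the distance to $K$ is a limit interface for $g$.
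\end{corollary}

\begin{proof}
Let $s$ be the common sign of the segments. By the first variation formula, the one-sided derivative of $\rho$ in a direction $Y'\in T_\Sigma\cO$ is $\min_\gamma(-\mu_\gamma(Y'))$. Take a smooth positive field on a punctured neighborhood of $\Gamma$. After multiplication by a positive function, it extends to a smooth field $Y$ vanishing at $\Gamma$. Then $\rho$ increases strictly along the nonconstant trajectories of $-sY$. Hence the maximum is strict, and $\Gamma$ is an asymptotically stable zero of $-sY$. Such a zero has degree $(-1)^{\dim\cO}$; see \cite[\S52]{KZ}. Therefore $\deg(\Gamma)=\pm1$, and Theorem \ref{sufficient} applies.
\end{proof}

These results apply to the Clifford hypersurfaces and to the Lawson surfaces $\xi_{1,m}$, which satisfy \eqref{killing} by \cite{HL} and \cite{KWy}. As an example, let $K$ be a small ball about a point $x_0$ of the round sphere. The shortest segments extend to minimizing geodesics ending at $x_0$, and the Killing fields span $T_{x_0}S^{n+1}$. So a set $Z$ disjoint from $K$ is balanced exactly when $x_0$ is a critical point of $\dist_{g_0}(\cdot,Z)$. A Clifford torus in $S^3$ that avoids $K$ can therefore be a nodal limit only if one of its two core circles passes through $x_0$.

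\subsection{Final remarks}
Our results concern degeneracies that come from Killing fields near the hypersurface. They do not characterize limit interfaces in general. Even in this setting, balanced hypersurfaces that are not isolated, or that have degree zero, are left undecided. Theorem \ref{sphere}(c) shows that there is no selection at all for some perturbations that change sign infinitely often. In that example each equator is obtained along a sequence $\e_k\to0$, and we do not know which equators are limits of families defined for all small $\e$.

Theorem \ref{necessary} also applies to solutions with several transition layers, since it assumes nothing about the energy. It would be interesting to know whether Theorem \ref{sufficient} has a counterpart for them.

\end{document}
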